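\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Laminar heat transfer via hyperbolic symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Graetz problem} describes the cooling of a viscous fluid that flows through a straight duct with cold walls. We ask which cross-section loses the least heat at a given flow rate. We prove that, among all simply connected cross-sections, the disk is the unique optimum at every length of the duct. The proof transfers the velocity profile to the hyperbolic plane, where it obeys a sharp concentration inequality, and then symmetrizes an additive functional of Brownian motion. Far downstream the disk is optimal without any condition on the topology, so the classical Nusselt numbers $3.657$ and $48/11$ give sharp lower bounds for every duct. In short ducts the topology matters: a single thin wire beats the circular tube, and the least possible loss at dimensionless length $t$ has exact order $t^{3/4}$, against $t^{2/3}$ for the circular tube.
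\end{abstract}

\tableofcontents

\section{Introduction}

A fluid moving through a duct loses heat, solutes and small particles to the wall by diffusion. The size of this loss governs the design of compact heat exchangers \cite{SL,MY} and of aerosol sampling lines \cite{GK}. In the standard model, which goes back to Graetz \cite{Graetz}, the cross-section is a bounded open set $\Omega\subset\R^2$ and the flow is laminar. The velocity is then proportional to the \emph{torsion function} $u\in H_0^1(\Omega)$, and we normalize it to have unit flux:
\[
-\Delta u=1\ \text{ in }\Omega,\qquad T(\Omega):=\int_\Omega u\,dx,\qquad w:=\frac{u}{T(\Omega)} .
\]
With axial conduction neglected, the temperature solves the \emph{Graetz problem}
\begin{equation}\label{graetz}
w\,\partial_t\theta=\Delta\theta\ \text{ in }\Omega,\qquad \theta=0\ \text{ on }\partial\Omega,\qquad \theta(\cdot,0)=1 .
\end{equation}
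Here $t$ is the distance from the inlet, multiplied by the diffusivity and divided by the flow rate. The fraction of the heat that remains in the fluid is the \emph{outlet temperature}
\[
\Theta_\Omega(t):=\int_\Omega w(x)\,\theta(x,t)\,dx .
\]
It is invariant under dilations of $\Omega$, so it depends on the shape alone. Far downstream one measures the transfer by the \emph{Graetz eigenvalue} and the moments
\[
\lambda(\Omega):=\min_{f\in H^1_0(\Omega)\setminus\{0\}}\frac{\int|\nabla f|^2}{\int wf^2},\qquad
m_k(\Omega):=\frac1{(k-1)!}\int_0^\infty t^{k-1}\Theta_\Omega(t)\,dt\quad(k\ge1).
\]
If $\Omega$ has perimeter $P$, the fully developed Nusselt numbers for a prescribed wall temperature and for a prescribed heat input are
\[
\mathrm{Nu}_T=\frac{4|\Omega|\,\lambda(\Omega)}{P^2},\qquad \mathrm{Nu}_{H1}=\frac{4|\Omega|}{P^2\,m_1(\Omega)}.
\]
For the unit disk $\D$ one has $\lambda(\D)=3.6568\ldots\times\pi$ and $m_1(\D)=11/(48\pi)$. The function $\Theta_\D$ is the penetration formula of Gormley and Kennedy \cite{GK}.

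These quantities have been computed for a long list of shapes \cite{SL}, and approximate formulas are available for the common ones \cite{MY}. The values suggest that the disk is extremal. For instance, $\lambda\approx11.90$ for the square, while $\lambda(\D)\approx11.49$. Sharp inequalities are classical for the flow itself: the disk maximizes $T$ at given area \cite{PS}, and we refer to \cite{KW} for related results on channels. Isoperimetric inequalities have been applied to the wall heat flux of fully developed flow by Kasture \cite{Kasture} and by Cafaro and Bertola \cite{CB}. For a uniform velocity profile, the comparison with the disk follows from Schwarz symmetrization \cite{Bandle}. To our knowledge, the following questions about \eqref{graetz} have not been answered.
\begin{enumerate}
\item[1.] Does the circular tube lose the least heat at every length?
\item[2.] Do $\lambda(\D)$ and $m_1(\D)$ bound the fully developed transfer in every duct?
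\item[3.] How small can the loss in a short duct be if the cross-section may have holes?
\end{enumerate}

Two features obstruct the classical approach. First, the coefficient $w$ depends nonlocally on $\Omega$. Talenti's theorem \cite{Talenti} bounds both $u$ and $T(\Omega)$ from above, and so gives no bound on their quotient. Second, the answer to the first question depends on the topology, which Schwarz symmetrization does not see. We therefore symmetrize in the hyperbolic metric of $\Omega$, and this gives our main result.

\begin{theorem}[Optimality of the circular tube at every length]\label{main1}
Let $\Omega\subset\R^2$ be a bounded simply connected domain that is not a disk. Then
\[
\Theta_\Omega(t)<\Theta_\D(t)\qquad\text{for every }t>0 .
\]
\end{theorem}

No regularity of $\partial\Omega$ is assumed. Next, we show that far downstream the topological hypothesis can be dropped.

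\begin{theorem}[Fully developed transfer]\label{main2}
For every nonempty bounded open set $\Omega\subset\R^2$,
\[
\lambda(\Omega)\ge\lambda(\D)\qquad\text{and}\qquad m_k(\Omega)\le m_k(\D)\quad\text{for all }k\ge1 .
\]
Each inequality is strict unless $\Omega$ is a disk up to a set of zero capacity. In particular,
\[
\mathrm{Nu}_T\ge 3.6568\ldots\times\frac{4\pi|\Omega|}{P^2},\qquad \mathrm{Nu}_{H1}\ge\frac{48}{11}\,\frac{4\pi|\Omega|}{P^2}.
\]
\end{theorem}

Near the inlet, the circular tube obeys L\'ev\^eque's law $1-\Theta_\D(t)\sim 5.50\,t^{2/3}$ \cite{Leveque}. Our last result shows that one hole can lower the constant in this law and that many holes lower the order.

\begin{theorem}[Short ducts with holes]\label{main3}
\
\begin{enumerate}[label=(\alph*)]
\item There is a smooth bounded doubly connected domain $\Omega$ such that $\Theta_\Omega(t)>\Theta_\D(t)$ for all sufficiently small $t>0$.
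\item For $0<t\le1$,
\[
\tfrac16\,t^{3/4}\le\inf_\Omega\big(1-\Theta_\Omega(t)\big)\le 300\,t^{3/4},
\]
whether the infimum is taken over all bounded open sets or over smooth bounded connected ones.
\end{enumerate}
\end{theorem}

\begin{remark}
The competitors in (b) depend on $t$. They contain many thin wires parallel to the flow, arranged so that the averaged velocity vanishes quadratically at the wall.
\end{remark}

The proof of Theorem \ref{main1} has three steps. Under the Riemann map, the flux $w\,dx$ becomes a probability density $p$ on the hyperbolic plane, and $\Theta_\Omega$ becomes the tail of the integral of $p$ along a Brownian path. We first show that $p$ has the structure of a Hilbert space valued Bergman density. The level set method of Nicola and Tilli \cite{NT}, in the hyperbolic form due to Kulikov \cite{Kulikov} and to Ramos and Tilli \cite{RT}, then shows that $p$ is less concentrated than the density of the disk. Second, we regard $p$ as a fixed coefficient and forget its dependence on $\Omega$. The tail is the growth rate of a convex functional of the path, so an inequality of Morpurgo \cite{Morpurgo} shows that it increases when $p$ is rearranged. Third, we compare two radial densities by an exact identity, which also gives strictness.

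The paper is arranged as follows. Section \ref{sec2} proves Theorem \ref{main1}. Section \ref{sec3} proves Theorem \ref{main2} by adapting the method of Kohler-Jobin \cite{KJ}. Section \ref{sec4} proves Theorem \ref{main3} and derives from Theorem \ref{main1} a sharp inequality for the wall shear. The appendix contains a proof of L\'ev\^eque's law in the form that we use.

Several questions remain. We do not know the best constant in Theorem \ref{main3}(b), nor whether there is a universal length beyond which the disk is optimal among all cross-sections. Partially conducting walls lead to Robin conditions, which our conformal argument does not cover.

\section{Comparison at every length: simply connected ducts and the circular tube}\label{sec2}

\subsection{Preliminary results}\label{prelim}

Let $G_\Omega$ be the Dirichlet Green operator of a bounded open set $\Omega$. Since $w$ is bounded and positive, the form $\int|\nabla f|^2$ on $H_0^1(\Omega)$ defines a self-adjoint operator $L_\Omega$ in $L^2(w\,dx)$, with compact inverse $L_\Omega^{-1}f=G_\Omega(wf)$. The solution of \eqref{graetz} is $e^{-tL_\Omega}1$. Let $\lambda_j$ be the eigenvalues and let $c_j$ be the coefficients of $1$ in an orthonormal eigenbasis. Then $\sum c_j^2=1$ and
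\begin{equation}\label{spectral}
\Theta_\Omega(t)=\sum_j c_j^2e^{-\lambda_jt},\qquad m_k(\Omega)=\sum_jc_j^2\lambda_j^{-k}=\int_\Omega w\,L_\Omega^{-k}1\,dx .
\end{equation}

We equip $\D$ with the hyperbolic metric $|dz|/(1-|z|^2)$. Its area element and Laplacian are
\[
d\mu=(1-|z|^2)^{-2}\,dx,\qquad \Delta_h=(1-|z|^2)^2\Delta .
\]
A smooth set of area $a$ and perimeter $\ell$ satisfies the isoperimetric inequality
\begin{equation}\label{iso}
\ell^2\ge4a(\pi+a).
\end{equation}
We write $p^*$ for the radially decreasing rearrangement of $p$ with respect to $\mu$. We regard a radial function also as a function of the enclosed area $a=\pi|z|^2/(1-|z|^2)$.

Let $X$ be the diffusion with generator $\Delta_h$, with law $\Pp_z$ when $X_0=z$. It is conservative, transient and symmetric with respect to $\mu$. Its transition density is a decreasing function of the hyperbolic distance $d$ \cite{Chavel}, and its Green operator is
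\[
Kf(z)=\int_\D g(z,\zeta)f(\zeta)\,d\mu(\zeta),\qquad g(z,\zeta)=\frac1{2\pi}\log\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big| .
\]
By a \emph{density} we mean a bounded Borel function $p\ge0$ on $\D$ with $\int p\,d\mu=1$. For a density $p$, put
\[
A_p:=\int_0^\infty p(X_r)\,dr,\qquad \Theta[p](t):=\int_\D\Pp_z(A_p>t)\,p(z)\,d\mu(z).
\]
Splitting the integral at $g=1$ shows that $Kp$ is bounded, so $A_p$ is almost surely finite.

For the rest of this section, $\Omega$ is a bounded simply connected domain and $\phi:\D\to\Omega$ is a Riemann map. The pullback of $w\,dx$ is $p_\Omega\,d\mu$, where
\[
p_\Omega(z):=w(\phi(z))\,|\phi'(z)|^2(1-|z|^2)^2 .
\]
This density is positive and real analytic. It tends to zero as $|z|\to1$, since $(1-|z|^2)|\phi'(z)|\le4\operatorname{dist}(\phi(z),\partial\Omega)$ by Koebe's theorem. Changing $\phi$ composes $p_\Omega$ with an isometry. For the disk, with $\phi(z)=z$,
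\[
p_\D=\frac2\pi(1-|z|^2)^3=\frac{2\pi^2}{(\pi+a)^3}.
\]

\begin{lemma}\label{rep}
We have $\Theta_\Omega=\Theta[p_\Omega]$.
\end{lemma}

\begin{proof}
Write $p=p_\Omega$. Conformal invariance of the Green function gives $K(p\,(f\circ\phi))=(L_\Omega^{-1}f)\circ\phi$. By Kac's moment formula \cite{FP}, $\E_zA_p^k=k!\,(L_\Omega^{-k}1)(\phi(z))$. Hence the law with tail $\Theta[p]$ has moments $k!\,m_k(\Omega)$. By \eqref{spectral}, so does the law with tail $\Theta_\Omega$. The latter has an exponential moment and is therefore determined by its moments.
\end{proof}

\subsection{Concentration of the velocity profile}

The next lemma is the point at which we use that $w$ comes from a viscous flow. It identifies $u\circ\phi$ with a multiple of the local Dirichlet integral of $\phi$ (cf.\ \cite{RS}).

\begin{lemma}\label{bergman}
There are holomorphic functions $F_k$ on $\D$, with $F_0(z)=\phi'(z)(\phi(z)-\phi(0))/z$, such that
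\begin{equation}\label{pF}
p_\Omega(z)=\frac{(1-|z|^2)^3}{4T(\Omega)}\sum_{k\ge0}|F_k(z)|^2 .
\end{equation}
Consequently, $\Delta_h\log p_\Omega\ge-12$.
\end{lemma}

\begin{proof}
By conformal invariance, $u\circ\phi=G_\D|\phi'|^2$. The function $|\phi|^2$ is bounded and $\Delta|\phi|^2=4|\phi'|^2$. Its Riesz decomposition and the Poisson formula for $\phi$ give
\[
4u(\phi(z))=\int_{\partial\D}|\phi(\zeta)|^2\frac{1-|z|^2}{|\zeta-z|^2}\frac{|d\zeta|}{2\pi}-|\phi(z)|^2
=(1-|z|^2)\int_{\partial\D}\Big|\frac{\phi(\zeta)-\phi(z)}{\zeta-z}\Big|^2\frac{|d\zeta|}{2\pi}.
\]
Expand $(\phi(\zeta)-\phi(z))/(\zeta-z)=\sum_k\phi_k(z)\zeta^k$. The coefficients $\phi_k$ are holomorphic, and Parseval's identity gives \eqref{pF} with $F_k=\phi'\phi_k$.

The logarithm of a finite sum of squared moduli of holomorphic functions is subharmonic. The series in \eqref{pF} has a smooth positive sum and converges locally uniformly by Dini's theorem, so its logarithm is also subharmonic. Since $\Delta_h\log(1-|z|^2)=-4$, the last claim follows.
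\end{proof}

We now apply the level set argument of \cite{Kulikov,RT}, which is extended to log-subharmonic functions in \cite{KR}. We include it because we need strict inequality.

\begin{proposition}\label{conc}
If $\Omega$ is not a disk, then
\[
M(a):=\int_0^a(p_\D-p_\Omega^*)>0\qquad\text{for all }0<a<\infty .
\]
\end{proposition}

\begin{proof}
Write $p=p_\Omega$ and $a(\tau)=\mu(\{p>\tau\})$. The sets $\{p\ge\tau\}$ are compact for $\tau>0$, and the level sets of $p$ are null. Thus $a$ decreases continuously and strictly from $\infty$ to $0$ on $(0,\max p]$, and its inverse is $p^*$.

Let $\tau$ be a regular value, and measure lengths and gradients in the hyperbolic metric. By the coarea formula, the divergence theorem and Lemma \ref{bergman},
\[
\int_{\{p=\tau\}}\frac1{|\nabla p|}=-a'(\tau),\qquad
\int_{\{p=\tau\}}|\nabla p|=-\tau\int_{\{p>\tau\}}\Delta_h\log p\,d\mu\le12\,\tau\,a(\tau).
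\]
The Cauchy--Schwarz inequality and \eqref{iso} give $\pi+a\le-3\tau a'$ for almost every $\tau$. Since $a$ is nonincreasing, it follows that $\tau(\pi+a(\tau))^3$ is nonincreasing. Equivalently, $p^*/p_\D$ is a nondecreasing function of the area.

Both $p^*$ and $p_\D$ have integral one. If they differ, then $p_\D-p^*$ is positive near $0$, negative near $\infty$, and changes sign once. This gives $M>0$.

Suppose instead that $p^*=p_\D$. Then $\max p=2/\pi$, and we choose $\phi$ so that the maximum is attained at $0$. By \eqref{pF} and the orthogonality of monomials,
\[
1=\frac1{4T(\Omega)}\sum_k\int_\D(1-|z|^2)|F_k|^2\,dx\ \ge\ \frac1{4T(\Omega)}\sum_k\frac\pi2|F_k(0)|^2=\frac\pi2\,p(0)=1 .
\]
Equality forces each $F_k$ to be constant. For $k=0$ this says that $(\phi(z)-\phi(0))^2$ is a multiple of $z^2$, so $\Omega$ is a disk.
\end{proof}

\subsection{Symmetrization of the outlet temperature}

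We use the following inequality of Morpurgo \cite{Morpurgo}, which is a special case of \cite[Theorem 2]{BH}. Let $\Psi\ge0$ be convex on $[0,\infty)$ with $\Psi(0)=0$, and let $q\ge0$ be nonincreasing. Then, for every density $p$, the integral
\begin{equation}\label{morp}
\int_{\D^n}\Psi\Big(\sum_{i=1}^np(z_i)\Big)\prod_{i=1}^{n-1}q\big(d(z_i,z_{i+1})\big)\,d\mu(z_1)\cdots d\mu(z_n)
\end{equation}
does not decrease when $p$ is replaced by $p^*$. The indicator of $(t,\infty)$ is not convex. However, the factor $p(z)$ in the definition of $\Theta[p]$ allows us to replace it by its primitive.

\begin{proposition}\label{symm}
For every density $p$ and every $t>0$, we have $\Theta[p](t)\le\Theta[p^*](t)$.
\end{proposition}

\begin{proof}
Let $\E_\mu=\int\E_z\,d\mu(z)$. Under this $\sigma$-finite measure, $X$ is stationary and reversible. For $S>0$, define
\[
J_S(p):=\E_\mu\Big(\int_0^Sp(X_r)\,dr-t\Big)_+\le S .
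\]

We first show that $J_S(p)\le J_S(p^*)$. Let $h=S/n$, and replace the time integral by $h\sum_{i=0}^{n-1}p(X_{ih})$. The result has the form \eqref{morp}, with $\Psi(y)=(hy-t)_+$ and with $q$ the transition density at time $h$. By stationarity, it differs from $J_S(p)$ by at most
\[
S\sup_{0\le r\le h}\E_\mu|p(X_r)-p(X_0)| .
\]
This tends to zero as $h\to0$ for every $p\in L^1(\mu)$. Indeed, for $p\in C_c(\D)$, reversibility bounds the expectation by $2\int_{\operatorname{supp}p}\E_z|p(X_r)-p(z)|\,d\mu(z)$, which tends to zero by bounded convergence. The general case follows by density, because the expectation is at most $2\|p\|_{L^1(\mu)}$. The same applies to $p^*$, and the claim follows.

Next, along each path the chain rule gives
\[
\Big(\int_0^Sp(X_r)\,dr-t\Big)_+=\int_0^Sp(X_r)\,\mathbf 1\Big\{\int_r^Sp(X_{r'})\,dr'>t\Big\}\,dr .
\]
By the Markov property and the invariance of $\mu$,
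\[
J_S(p)=\int_0^S\int_\D\Pp_z\Big(\int_0^{S-r}p(X_{r'})\,dr'>t\Big)\,p(z)\,d\mu(z)\,dr .
\]
The inner integral increases to $\Theta[p](t)$ as $S-r\to\infty$. Hence $J_S(p)/S\to\Theta[p](t)$ as $S\to\infty$, and likewise for $p^*$.
\end{proof}

\subsection{Comparison of radial densities}

\begin{lemma}\label{identity}
Let $p_0,p_1$ be densities and let $t>0$. Let $H(z)$ be the probability that $A_{p_0}+A'_{p_1}>t$, where the two terms are computed along independent paths started at $z$. Then
\[
\Theta[p_1](t)-\Theta[p_0](t)=\int_\D(p_1-p_0)H\,d\mu .
\]
\end{lemma}

\begin{proof}
For $s>0$, put $v_i(z)=\E_ze^{-sA_{p_i}}$. The Markov property gives $v_i=1-sK(p_iv_i)$. Multiply the equation for $v_0$ by $p_1v_1$ and the equation for $v_1$ by $p_0v_0$, integrate, and subtract. Since $K$ is symmetric,
\[
\int p_1v_1\,d\mu-\int p_0v_0\,d\mu=\int(p_1-p_0)\,v_0v_1\,d\mu .
\]
The product $v_0v_1$ is the Laplace transform of the law of $A_{p_0}+A'_{p_1}$. So the two sides are Laplace transforms of finite signed measures on $[0,\infty)$, which must coincide. We evaluate them on $(t,\infty)$.
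\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $p_0=p_\Omega^*$ and $p_1=p_\D$ in Lemma \ref{identity}. Both are radial, so $H$ is radial. If $|z|<|z'|$, a path started at $z$ almost surely meets the circle of radius $|z'|$. By the strong Markov property and rotation invariance, $A_{p_i}$ is stochastically larger under $\Pp_z$ than under $\Pp_{z'}$. Hence $H$ is nonincreasing in $|z|$.

Moreover, $\int p_1H\,d\mu\ge\Theta_\D(t)>0$. Markov's inequality, together with averaging of $g$ over circles, gives
\[
H(z)\le\frac{Kp_0(z)+Kp_1(z)}{t}\le\frac1{\pi t}\log\frac1{|z|}.
\]
So for $\tau>0$ the set $\{H>\tau\}$ is, up to a null set, a centered disk of finite area $a(\tau)$, and $a(\tau)>0$ for small $\tau$. Lemma \ref{identity} and Proposition \ref{conc} yield
\[
\Theta[p_\D](t)-\Theta[p_\Omega^*](t)=\int_0^1M(a(\tau))\,d\tau>0 .
\]
By Lemma \ref{rep} and Proposition \ref{symm}, $\Theta_\Omega(t)\le\Theta[p_\Omega^*](t)<\Theta_\D(t)$.
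\end{proof}

\section{The fully developed regime in arbitrary ducts}\label{sec3}

In this section $\Omega$ is any nonempty bounded open set, and all rearrangements are Euclidean. Let $B$ be a disk with $T(B)=T(\Omega)$, so that its area is $b=\sqrt{8\pi T(\Omega)}$. Saint-Venant's inequality states that $|\Omega|\ge b$, with equality only if $\Omega$ is a disk up to a set of zero capacity (see \cite{PS,BDP}).

We extend functions by zero and write $f^\sharp$ for the decreasing rearrangement on $(0,\infty)$. Radial functions on $B$ are regarded as functions of the enclosed area. With this convention,
\begin{equation}\label{radialG}
G_Bh(a)=\int_a^b\frac1{4\pi y}\int_0^yh\ dy\qquad(0<a\le b).
\end{equation}
We write $f\prec h$ if $\int_0^af^\sharp\le\int_0^ah^\sharp$ for all $a>0$.

\subsection{Comparison with the disk of equal flow rate}

The next lemma combines the level set inequality of Talenti \cite{Talenti} with the modified torsional rigidity of Kohler-Jobin \cite{KJ}. See \cite{Brasco} for an account of her method, and \cite{CFMW} for a related mass comparison.

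\begin{lemma}\label{kj}
Let $f\ge0$ be bounded on $\Omega$, and let $h\ge0$ be bounded and radial on $B$. If $\int_0^af^\sharp\le\Phi(a):=\int_0^ah$ for $0<a\le b$, then $G_\Omega f\prec G_Bh$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Put $v=G_\Omega f$, $V=G_Bh$ and $\tau_0=\sup v$. For $0<\tau<\tau_0$, let
\[
a(\tau)=|\{v>\tau\}|,\qquad\alpha(\tau)=\int_{\{v>\tau\}}f .
\]
Testing the equation with $(v-\tau)_+$ gives $\int_{\{v>\tau\}}|\nabla v|^2=\int_\tau^{\tau_0}\alpha$. In particular $\alpha>0$. Talenti's inequality states that $4\pi a\le-a'\alpha$ almost everywhere. Define $\sigma>0$ by
\[
\sigma(\tau)^2:=8\pi\int_\tau^{\tau_0}\frac{a^2}{\alpha}.
\]
Then $\sigma^2\le\int_\tau^{\tau_0}(-2aa')\le a^2$.

We claim that also $\sigma(0)\le b$. Let $\chi(0)=0$ and $\chi'=\min\{a/\alpha,n\}$. The variational principle for $T(\Omega)$ gives
\[
T(\Omega)\ge2\int\chi(v)-\int|\nabla\chi(v)|^2=\int_0^{\tau_0}(2\chi'a-\chi'^2\alpha)\ge\int_0^{\tau_0}\chi'a .
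\]
As $n\to\infty$, the right side tends to $\sigma(0)^2/8\pi$, which proves the claim.

Since $f^\sharp$ is nonincreasing and $\sigma\le\min\{a,b\}$,
\[
\frac\alpha a\le\frac1a\int_0^af^\sharp\le\frac1\sigma\int_0^\sigma f^\sharp\le\frac{\Phi(\sigma)}\sigma .
\]
Inserting this in $-\sigma'=4\pi a^2/(\alpha\sigma)$, we obtain
\[
\sigma\le a\le-\frac{\Phi(\sigma)\sigma'}{4\pi}\qquad\text{almost everywhere.}
\]
By \eqref{radialG}, the outer inequality says that $\frac d{d\tau}V(\sigma(\tau))\ge1$, so $V(\sigma(\tau))\ge\tau$. The second inequality then gives
\[
\int_\Omega(v-\tau)_+=\int_\tau^{\tau_0}a\le\frac1{4\pi}\int_0^{\sigma(\tau)}\Phi=\int_0^{\sigma(\tau)}\big(V-V(\sigma(\tau))\big)\le\int_B(V-\tau)_+ .
\]
This implies $v\prec V$, because $\int_0^yv^\sharp=\inf_{\tau>0}\{y\tau+\int(v-\tau)_+\}$ for every $y>0$.
\end{proof}

Let $w_B$ be the normalized velocity of $B$. Taking $f=1$ and $h=1$ in the lemma, we obtain
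\begin{equation}\label{wB}
w\prec w_B,\qquad\text{and hence}\qquad\sup u\le\sqrt{T(\Omega)/2\pi}.
\end{equation}
The second bound is a classical inequality of Payne.

\begin{corollary}\label{step}
Let $f,h$ be as in Lemma \ref{kj}, and assume that $h$ is positive and nonincreasing on $B$. Then $L_\Omega^{-1}f\prec\kappa L_B^{-1}h$ for some $\kappa\le1$. If $|\Omega|>b$, one can take $\kappa<1$.
\end{corollary}

\begin{proof}
For $a\le b$, the Hardy--Littlewood inequality and an integration by parts give
\[
\int_0^a(wf)^\sharp\le\int_0^aw^\sharp f^\sharp\le\int_0^aw^\sharp h .
\]
By Lemma \ref{kj}, $L_\Omega^{-1}f\prec G_B(w^\sharp h)=L_B^{-1}h-Z$, where $Z=G_B((w_B-w^\sharp)h)$.

Let $N(a)=\int_0^a(w_B-w^\sharp)$, which is nonnegative by \eqref{wB}. Another integration by parts gives $\int_0^a(w_B-w^\sharp)h\ge N(a)h(a)\ge0$ for $a<b$. By \eqref{radialG}, $Z$ is nonnegative and nonincreasing, which proves the claim with $\kappa=1$.

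If $|\Omega|>b$, then $N(b)=\int_b^{|\Omega|}w^\sharp>0$, so $Z\neq0$. In this case $\int_0^aZ\ge c\min\{a,b\}$ for some $c>0$, while $\int_0^aL_B^{-1}h\le C\min\{a,b\}$. We may take $\kappa=1-c/C$.
\end{proof}

\subsection{The moments and the Graetz eigenvalue}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{radialG}, $L_B^{-1}$ preserves the class of positive nonincreasing radial functions. Apply Corollary \ref{step} to $f=1$ and $h=1$, and then iterate it with constant $1$. This gives $L_\Omega^{-k}1\prec\kappa L_B^{-k}1$ for all $k\ge1$. By \eqref{spectral} and \eqref{wB},
\[
m_k(\Omega)\le\int_0^\infty w^\sharp\,(L_\Omega^{-k}1)^\sharp\le\kappa\int_0^bw^\sharp\,L_B^{-k}1\le\kappa\,m_k(B).
\]

Next, let $e\ge0$ and $e_B>0$ be first eigenfunctions of $L_\Omega$ and $L_B$. Both are bounded, and $e_B$ is radial and decreasing. Let $c\in(0,\infty)$ be the least constant such that $e\prec c\,e_B$. Corollary \ref{step} gives
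\[
\frac{e}{\lambda(\Omega)}\prec\frac{\kappa\,c\,e_B}{\lambda(B)},
\]
with a possibly different $\kappa\le1$. The minimality of $c$ implies $\lambda(B)\le\kappa\lambda(\Omega)$.

In both arguments $\kappa<1$ unless $|\Omega|=b$, that is, unless $\Omega$ is a disk up to a set of zero capacity. By scale invariance we may replace $B$ by $\D$.
\end{proof}

\section{Behavior of short ducts}\label{sec4}

For $s>0$, consider the scale invariant energy
\begin{equation}\label{energy}
\cE_\Omega(s):=\min_{f\in H_0^1(\Omega)}\int_\Omega|\nabla f|^2+s\,w(1-f)^2\,dx=\sum_jc_j^2\frac{s\lambda_j}{s+\lambda_j}.
\end{equation}
The last equality follows by expanding $f$ in eigenfunctions. Since $\frac y{1+y}\le1-e^{-y}\le\frac{2y}{1+y}$ for $y\ge0$, we deduce from \eqref{spectral} that
\begin{equation}\label{twosided}
t\,\cE_\Omega(1/t)\le1-\Theta_\Omega(t)\le2t\,\cE_\Omega(1/t).
\end{equation}

\subsection{The L\'ev\^eque constant and the effect of one hole}

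The following form of L\'ev\^eque's law is proved in the appendix.

\begin{lemma}\label{lev}
There is a universal constant $C_0>0$ such that, for every smooth bounded domain $\Omega$,
\[
\lim_{t\to0}\frac{1-\Theta_\Omega(t)}{t^{2/3}}=C_0\,\Lambda(\Omega)^{1/3},\qquad\text{where}\quad\Lambda(\Omega):=\frac1{T(\Omega)}\Big(\int_{\partial\Omega}|\nabla u|^{1/3}\Big)^3 .
\]
\end{lemma}

Since $\Lambda(\D)=32\pi^2$, Theorem \ref{main1} has the following consequence.

\begin{corollary}
The torsion function of a smooth bounded simply connected domain satisfies
\[
\Big(\int_{\partial\Omega}|\nabla u|^{1/3}\Big)^3\ge32\pi^2\int_\Omega u\,dx ,
\]
and equality holds for disks.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main3}(a)]
Fix $x_0\in\D$ with $|x_0|^2=3/4$. For small $c>0$, let
\[
v(x)=\frac{1-|x|^2}4-c\,g(x,x_0),\qquad\Omega=\{x\in\D:v(x)>0\}.
\]
Outside a fixed small disk about $x_0$ we have $g(x,x_0)\le C(1-|x|^2)$, so $v>0$ there. Inside this disk, $v-\frac c{2\pi}\log|x-x_0|$ is bounded below by a positive constant and has bounded gradient, uniformly for small $c$. Hence $\D\setminus\Omega$ lies within distance $\rho=e^{-\beta/c}$ of $x_0$, for some fixed $\beta>0$. Within that distance, the radial derivative of $v$ about $x_0$ is at least $c/(4\pi\rho)$. It follows that $\Omega$ is $\D$ with one hole removed, that the hole is bounded by a smooth closed curve $\Gamma$, and that $u=v$ in $\Omega$.

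On $\partial\D$ we have $|\nabla u|=\frac12-c\Pi$, where $\Pi$ is the Poisson kernel at $x_0$, with integral one. Therefore
\[
\int_{\partial\D}|\nabla u|^{1/3}=2^{-1/3}\,2\pi\Big(1-\frac c{3\pi}+O(c^2)\Big).
\]
The divergence theorem gives $\int_\Gamma|\nabla u|=|\Omega|-(\pi-c)\le c$, so
\[
\int_\Gamma|\nabla u|^{1/3}\le c\,(4\pi\rho/c)^{2/3}=o(c).
\]
Finally, $T(\Omega)\ge\int_\D v=\frac\pi8-\frac c{16}$. Combining these estimates,
\[
\Lambda(\Omega)\le32\pi^2\Big(1-\frac c{2\pi}+o(c)\Big)<\Lambda(\D)
\]
for small $c$. Lemma \ref{lev} completes the proof.
\end{proof}

\subsection{The least possible loss}

\begin{proposition}\label{lower}
For every nonempty bounded open set $\Omega$ and every $s\ge1$, we have $\cE_\Omega(s)\ge s^{1/4}/6$.
\end{proposition}

\begin{proof}
Rescale so that $T(\Omega)=1$. Then $w=u$, and $\|u\|_{L^2}\le1$ by \eqref{wB}. Let $f$ be the minimizer in \eqref{energy}. By truncation, $0\le f\le1$. Put
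\[
I=\int|\nabla f|^2,\qquad\eta=\int u(1-f)^2,
\]
so that $\cE_\Omega(s)=I+s\eta$. If $\eta>1/6$ we are done, so assume $\eta\le1/6$.

Let $h=f(1-f)^2$. Since $0\le h\le1$, we have $G_\Omega h\le u$, and therefore
\[
\int f^2(1-f)^2=\int\nabla f\cdot\nabla G_\Omega h\le I^{1/2}\Big(\int h\,G_\Omega h\Big)^{1/2}\le I^{1/2}\eta^{1/2}.
\]
Now let $\psi=3f^2-2f^3$. The Sobolev inequality $\|\psi\|_{L^2}\le(4\pi)^{-1/2}\|\nabla\psi\|_{L^1}$ gives
\[
\|\psi\|_{L^2}^2\le\frac9\pi\,I\int f^2(1-f)^2\le3\,I^{3/2}\eta^{1/2}.
\]
On the other hand, $1-\psi\le3(1-f)^2$, so $\|\psi\|_{L^2}\ge\int u\psi\ge1-3\eta\ge\frac12$. Thus $I^{3/2}\eta^{1/2}\ge1/12$, and
\[
\cE_\Omega(s)\ge I^{3/4}(s\eta)^{1/4}\ge s^{1/4}/\sqrt{12}.\qedhere
\]
\end{proof}

The matching examples are perforated domains in the spirit of Cioranescu and Murat \cite{CM}. We choose them so that their torsion functions are explicit.

\begin{proposition}\label{upper}
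For every $s>0$, there is a smooth bounded open set $\Omega$ with $\cE_\Omega(s)\le150\,s^{1/4}$.
\end{proposition}

\begin{proof}
On $\D$, let $U=(1-|x|^2)^2/8$. Then
\[
-\Delta U=1-2|x|^2,\qquad|\nabla U|^2\le2U,\qquad\int_\D U=\frac\pi{24}.
\]
Choose finite positive combinations $\nu_n$ of point masses in $\D$ that converge weakly on $\overline\D$ to $2|x|^2dx$, and put
\[
v_n=\frac{1-|x|^2}4-\int g(\cdot,y)\,d\nu_n(y).
\]
The map $y\mapsto g(\cdot,y)$ is continuous from $\overline\D$ to $L^2(\D)$, so $v_n\to U$ in $L^2$. Choose regular values $\eps_n\downarrow0$ of $v_n$ and let $\Omega_n=\{v_n>\eps_n\}$. This is a smooth open set whose closure avoids $\partial\D$ and the atoms of $\nu_n$. Its torsion function is $u_n=(v_n-\eps_n)_+$. We have $0\le u_n\le1/4$ and $u_n\to U$ in $L^2$.

Let $\delta=s^{-1/2}$ and $\zeta=(U+\delta)^{-1}$. Testing the equation for $u_n$ with $u_n\zeta^2$ gives
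\[
\int|\nabla(u_n\zeta)|^2=\int u_n^2|\nabla\zeta|^2+u_n\zeta^2 .
\]
We take $f=u_n\zeta$ in \eqref{energy} and let $n\to\infty$ to obtain
\[
\limsup_{n\to\infty}\cE_{\Omega_n}(s)\le\int_\D\frac{U^2|\nabla U|^2}{(U+\delta)^4}+\Big(1+\frac{24s\delta^2}\pi\Big)\frac U{(U+\delta)^2}\,dx
\le\Big(3+\frac{24}\pi\Big)\int_\D\frac{dx}{U+\delta}.
\]
The last integral equals $\pi\int_0^1(y^2/8+\delta)^{-1}dy$, which is at most $\sqrt2\,\pi^2s^{1/4}$. Since $(3+24/\pi)\sqrt2\,\pi^2<150$, the set $\Omega_n$ has the required property for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
For open sets, both bounds follow from \eqref{twosided} and Propositions \ref{lower} and \ref{upper}. A smooth bounded open set $\Omega$ has finitely many components $\Omega_i$, which carry the fractions $q_i=T(\Omega_i)/T(\Omega)$ of the flow. By \eqref{graetz},
\[
\Theta_\Omega(t)=\sum_iq_i\,\Theta_{\Omega_i}(t/q_i)\le\max_i\Theta_{\Omega_i}(t).
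\]
So the upper bound also holds for smooth connected sets.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lev}]
For $0<R\le\infty$, let
\[
\ell_R=\min\Big\{\int_0^R\psi'(y)^2+y\,\psi(y)^2\,dy:\ \psi(0)=1\Big\}.
\]
Then $0<\ell_\infty<\infty$, and $\ell_R\uparrow\ell_\infty$ as $R\to\infty$ by weak compactness on bounded intervals. By Hopf's lemma, $\gamma:=|\nabla w|$ is smooth and positive on $\partial\Omega$. We claim that
\begin{equation}\label{layer}
\lim_{s\to\infty}s^{-1/3}\cE_\Omega(s)=\ell_\infty\int_{\partial\Omega}\gamma^{1/3}=\ell_\infty\,\Lambda(\Omega)^{1/3}.
\end{equation}

Use coordinates $(\xi,y)$ near $\partial\Omega$, where $\xi$ is the nearest boundary point and $y$ is the distance to it. Given $\eps\in(0,1)$, choose $\delta>0$ so that, for $y<\delta$, both the Jacobian and the ratio $w/(\gamma(\xi)y)$ lie in $[1-\eps,1+\eps]$.

For the lower bound, discard the region $y\ge\delta$ and the tangential derivative in \eqref{energy}. On each normal segment, $1-f$ equals one at $y=0$. Rescaling $y$ by $(s\gamma)^{1/3}$ gives
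\[
\cE_\Omega(s)\ge(1-\eps)^2\int_{\partial\Omega}(s\gamma)^{1/3}\,\ell_{\delta(s\gamma)^{1/3}} .
\]

For the upper bound, choose a smooth $\psi$ with compact support in $[0,\infty)$, with $\psi(0)=1$ and with energy at most $\ell_\infty+\eps$. Take $1-f=\psi((s\gamma(\xi))^{1/3}y)$. The tangential derivative of $f$ is bounded uniformly in $s$ and is supported in a set of area $O(s^{-1/3})$. Hence, for large $s$,
\[
\cE_\Omega(s)\le(1+\eps)^2(\ell_\infty+\eps)\int_{\partial\Omega}(s\gamma)^{1/3}+O(s^{-1/3}).
\]
Letting $s\to\infty$ and then $\eps\to0$ proves \eqref{layer}.

By \eqref{spectral} and \eqref{energy}, $\cE_\Omega(s)/s$ is the Laplace--Stieltjes transform of the increasing function $1-\Theta_\Omega$. Karamata's Tauberian theorem \cite[Section XIII.5]{Feller} now gives the lemma with $C_0=\ell_\infty/\Gamma(5/3)$.
\end{proof}

\end{document}
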